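\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\tb}{\mathtt{tb}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\self}{\mathtt{sl}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\bdry}{\partial}

\begin{document}
\title{The geography of depth and tension of non-loose knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

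\begin{abstract}
The order, tension, and depth of a non-loose Legendrian knot satisfy the inequalities $\bar o\le t\le d$ of Baker and Onaran. We show that for all integers $1\le b\le c$, every closed overtwisted contact $3$--manifold contains a null-homologous Legendrian knot with order $b$, tension $b$, and depth $c$. The same holds for transverse knots.
\end{abstract}

\maketitle

\section{Introduction}

A Legendrian or transverse knot in an overtwisted contact $3$--manifold is \emph{loose} if some overtwisted disk avoids it, and \emph{non-loose} otherwise. Baker and Onaran \cite{BO} introduced three numbers that quantify how far a Legendrian knot $L$ is from being loose.
\begin{itemize}
\item The \emph{depth} $d(L)$ is the least number of points in which an overtwisted disk can transversely meet $L$.
\item The \emph{tension} $t(L)$ is the least number of stabilizations after which $L$ is loose.
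\item For null-homologous $L$, the \emph{order} is $\bar o(L)=o(L)+o(-L)$. Here $o(L)$ is the least $k\ge0$ with $U^k\frL(L)=0$, and $\frL$ is the invariant of \cite{LOSS}.
\end{itemize}
The depth, tension, and order $o$ of a transverse knot are defined in the same way. Our ambient manifolds are closed, connected, and oriented, our contact structures are positive and co-oriented, and Floer homology has coefficients in $\F=\Z/2$.

The main theorem of \cite{BO} is the chain of inequalities
\begin{equation}\label{eq:BO}
\bar o(L)\le t(L)\le d(L),
\end{equation}
together with examples showing that each can be strict. The examples separating tension from depth are only rationally null-homologous, and they are shown to have $t=1$ and $d\ge2$. Baker and Onaran asked how large $d-t$ can be and whether it can be positive for a null-homologous knot. They expected it to be unbounded in every overtwisted manifold \cite[Problem 6.6]{BO}. We confirm this, and determine all pairs $(t,d)$ that occur.

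\begin{thm}\label{thm:main}
Let $(M,\xi)$ be any overtwisted contact $3$--manifold, and let $1\le b\le c$ be integers. Then $(M,\xi)$ contains a null-homologous non-loose Legendrian knot $L$ with
\[\bar o(L)=t(L)=b\quad\mbox{and}\quad d(L)=c.\]
The transverse push-off of $L$ also has order $b$, tension $b$, and depth $c$.
\end{thm}

Thus in no overtwisted manifold does \eqref{eq:BO} admit any improvement as a relation between the tension and depth of non-loose knots.

\begin{proof}[Sketch of Proof]
We use a connected sum of two $c$--strand satellites. The first is an iterated cable inside a Lutz tube in $S^3$. It meets an overtwisted disk $c$ times, but $b$ stabilizations suffice to slide it off that disk. The second is a cable of the binding of an open book for $M$. A computation of the LOSS invariant shows that the sum has order at least $b$, and the next theorem shows that it has depth at least $c$. The full proof is in Section~\ref{sec:proof}.
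\end{proof}

The main new ingredient is a lower bound on depth that does not pass through tension. Call a transverse knot \emph{sturdy} if its complement is universally tight and the boundary of its tubular neighborhood is incompressible in the complement. The ambient manifold may be tight or overtwisted.

\begin{thm}\label{thm:depth}
Let $K_1$ and $K_2$ be $c$--strand braided satellites of sturdy transverse knots. Then every overtwisted disk transverse to $K_1\#K_2$ meets it at least $c$ times. The same is true of $K_1$ alone.
\end{thm}

The proof constructs a random tight manifold that is a covering space away from the knot, and over which any given intersection point of the disk with the knot obstructs lifting with probability $1/c$.

The knots of Theorem~\ref{thm:main} have the largest order permitted by \eqref{eq:BO}. After adding a summand to the manifold, we can also make the order as small as possible. Let $\eta=\ker(\cos 2z\,dx-\sin 2z\,dy)$ on $T^3=(\R/2\pi\Z)^3$.

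\begin{thm}\label{thm:orderzero}
For any overtwisted $(M,\xi)$ and $1\le b\le c$, the manifold $(M,\xi)\#(T^3,\eta)$ contains a null-homologous Legendrian knot $L$ with $\bar o(L)=0$, $t(L)=b$, and $d(L)=c$.
\end{thm}

In particular $t-\bar o$ and $d-t$ can be prescribed simultaneously. We do not settle which orders strictly between $0$ and $t$ occur; see Problem~\ref{prob:triples}.

The closest earlier work is that of Etnyre--Min--Mukherjee \cite{EMM}. They classified non-loose torus knots in $S^3$ and found among them knots of arbitrarily large tension, and hence depth. They left open whether $d-t$ is unbounded. Ito--Kawamuro studied the depth of links formed by a binding and a closed braid. They characterized depth one \cite{IK1} and gave examples of larger depth \cite{IK2}. Chatterjee--Etnyre--Min--Mukherjee \cite{CEMM} proved that transverse cables of non-loose knots are non-loose, and Theorem~\ref{thm:depth} makes this quantitative for sturdy companions. Our use of surgery to detect a non-zero LOSS invariant is in the spirit of \cite{LOSS,Mat}, and our use of sutured Floer homology follows \cite{EVZ,Golla}.

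\subsection{Outline}
Section~\ref{sec:prelim} collects the facts we need about gluing, cables, and the LOSS invariant. Section~\ref{sec:depth} proves Theorem~\ref{thm:depth}. Section~\ref{sec:cables} constructs the two summands, and Section~\ref{sec:proof} combines them. Section~\ref{sec:prob} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $L_{+i,-j}$ for the result of $i$ positive and $j$ negative stabilizations of an oriented Legendrian knot $L$, and $T_+(L)$ for its transverse push-off. We call $L$ an \emph{approximation} of $T_+(L)$. Negative stabilization preserves $T_+(L)$, and positive stabilization stabilizes it.

\subsection{Gluing}
A torus is \emph{pre-Lagrangian} if its characteristic foliation is linear.

\begin{thm}[Colin \cite{Colin1,Colin2}]\label{thm:colin}
A connected sum of tight contact $3$--manifolds is tight. If cutting a contact $3$--manifold along an incompressible pre-Lagrangian torus leaves universally tight pieces, then the manifold is universally tight.
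\end{thm}

The complement of the binding of an open book is universally tight \cite{EV}. Hence a connected binding of positive genus is sturdy.

\subsection{Solid tori, braids, and cables}\label{sec:tori}
Give $S^1\times\R^2$ cylindrical coordinates $(z,r,\phi)$ with $z,\phi\in\R/2\pi\Z$. Put $\theta=r^2$ and use the contact form
\[\cos\theta\,dz+\sin\theta\,d\phi.\]
Let $V_\theta$ be the solid torus of radius $\sqrt\theta$. A $(p,q)$--curve on its boundary winds $p$ times in $z$ and $q$ times in $\phi$, and has slope $q/p$. The torus $\bdry V_\theta$ is pre-Lagrangian of slope $-\cot\theta$. When this slope is rational, we call a closed characteristic a \emph{leaf}. The solid torus $V_\theta$ is tight for $\theta<\pi$, that is, as long as the slopes have not returned to the meridian. The \emph{flat disks} $\{z=\mathrm{const}\}$ of $V_\pi$ are overtwisted.

Every transverse knot $T$ is the core of some $V_\epsilon$ with $\epsilon<\pi/2$, which we call a \emph{thin neighborhood}. If $T$ is null-homologous, we let slope $0$ be the Seifert framing. A standard neighborhood of a Legendrian knot $L$ with $\tb(L)=n$ is modeled on the solid torus bounded by a convex perturbation of the torus of slope $n$. Its core is $T_+(L)$, and inside it a convex perturbation of the torus of slope $n-1$ bounds a standard neighborhood of $L_{-1}$.

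\begin{defn}
A \emph{$c$--strand braided satellite} of $T$ is a transverse knot in the interior of a thin neighborhood of $T$ which is positively transverse to the flat disks and meets each of them $c$ times.
\end{defn}

Multiplying $r$ by a constant in $[0,1]$ keeps such a curve transverse. Hence a one-strand braided satellite is transversely isotopic to the core within the neighborhood.

For coprime $p,q$ with $p\ge1$, the \emph{cable} $C_{p,q}(T)$ is a $(p,q)$--curve on a sufficiently small torus around $T$. It is a $p$--strand braided satellite, and an iterated cable is again a braided satellite. We have
\begin{equation}\label{eq:cable}
\self(C_{p,q}(T))=p\,\self(T)+(p-1)q,
\end{equation}
and for $q>0$ the quantity $2\,\mathrm{genus}-1$ obeys the same rule. If $T$ is the core of some $V_\theta$ with $\theta<\pi$ that contains a leaf of slope $q/p$, then this leaf is an approximation of $C_{p,q}(T)$ with $\tb=pq$.

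The following facts are standard. For the first two see \cite{EH,CEM,CEMM}. The third is the description of Legendrian surgery on a leaf as cutting along its torus and regluing by a Dehn twist.

\begin{lemma}\label{lem:standard}\quad
\begin{enumerate}
\item Suppose $q/p>\tb(L)$, and let $L^{p,q}$ be a ruling curve of slope $q/p$ on the boundary of a standard neighborhood of $L$. Then $L^{p,q}$ is an approximation of $C_{p,q}(T_+(L))$, and $(L_{\pm1})^{p,q}=(L^{p,q})_{\pm p}$.
\item Suppose $T^2\times[0,1]$ is universally tight and minimally twisting, and its boundary tori are convex with two dividing curves each, of slopes $q/p$ and $q'/p'$. Then a ruling curve of slope $q/p$ on the second torus is obtained from a Legendrian divide of the first by $|pq'-qp'|$ stabilizations, all of the same sign.
\item Legendrian surgery on a leaf of slope $q/p$ in $V_\theta$ produces another rotationally symmetric contact solid torus. In the old coordinates its meridian has slope $(pq-1)/p^2$. The tori outside the leaf keep their slopes, and those inside are transformed by the Dehn twist.
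\end{enumerate}
\end{lemma}

\subsection{Legendrian approximations}
By \cite[Section 5.1]{BO}, $T_+(L)$ is loose if and only if $L_{-j}$ is loose for some $j$. This lets us work with transverse knots.

\begin{lemma}\label{lem:approx}
Let $T$ be a transverse knot in an overtwisted manifold. Every approximation $L$ of $T$ that has been negatively stabilized sufficiently often satisfies $d(L)=d(T)$ and $t(L)=t(T)$.
\end{lemma}

\begin{proof}
The push-off can be taken $C^1$--close to $L$, so $d(T)\le d(L)$. If $L_{+i,-j}$ is loose then so is the $i$--fold stabilization of $T$, so $t(T)\le t(L)$.

Conversely, an overtwisted disk realizing $d(T)$ can be isotoped, away from its boundary, to meet a thin neighborhood of $T$ in $d(T)$ flat disks. The leaves of integral slope in this neighborhood meet it $d(T)$ times, and they represent all sufficiently stabilized approximations. Finally, if $k=t(T)$ and $L$ is any approximation, then $T_+(L_{+k})$ is loose. So $L_{+k,-j}$ is loose for large $j$, which gives $t(L_{-j})\le k$.
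\end{proof}

\subsection{The LOSS invariant}\label{sec:loss}
An oriented null-homologous Legendrian knot has an invariant $\frL(L)\in HFK^-(-M,L)$ \cite{LOSS}. It vanishes if $L$ is loose, and $\frL(L_{+i,-j})=U^i\frL(L)$. It is therefore an invariant of $T_+(L)$, and $o(T)\le t(T)$ for transverse $T$. We put $o=\infty$ when $\frL$ is not torsion. We need three further properties.
\begin{itemize}
\item[(L1)] The complex of a connected sum is the tensor product over $\F[U]$ of the complexes of the summands, and $\frL(L_1\#L_2)=\frL(L_1)\otimes\frL(L_2)$ \cite{LOSS}.
\item[(L2)] Legendrian surgery on a link disjoint from a Seifert surface of $L$ does not decrease $o(L)$. Indeed, the inverse $(+1)$--surgeries induce $\F[U]$--module maps preserving $\frL$ \cite{OSt}.
\item[(L3)] The connected binding of an open book has $\frL\ne0$ \cite{VV}.
\end{itemize}

For a knot $K\subset S^3$ we abbreviate $H^-=HFK^-(-S^3,K)$ and $\widehat H=\widehat{HFK}(-S^3,K)$. We use only the Alexander grading, which we call the \emph{degree} and write as a subscript. Both groups vanish in degrees above the genus. There is an exact sequence
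\begin{equation}\label{eq:les}
\cdots\longrightarrow\widehat H_{A-1}\longrightarrow H^-_A\xrightarrow{\ U\ }H^-_{A-1}\longrightarrow\widehat H_{A-1}\longrightarrow\cdots.
\end{equation}
By \cite{OSt}, the degree of $\frL(L)$ is
\[A(L)=\tfrac12(\tb(L)-\rot(L)+1)=\tfrac12(\self(T_+(L))+1).\]

\section{Depth of Braided Satellites}\label{sec:depth}

For $i=1,2$, let $T_i\subset M_i$ be a sturdy knot with thin neighborhood $V_i$, and let $X_i$ be the closure of $M_i-V_i$. Let $K_i\subset V_i$ be a $c$--strand braided satellite.

\subsection{The sum of the companions}
Let $Q$ be the manifold $V_1\#V_2$, formed with balls centered on the cores, with the knot $T_1\#T_2$ deleted. The complement of $T_1\#T_2$ in $M_1\#M_2$ is $Y=X_1\cup Q\cup X_2$.

\begin{lemma}\label{lem:sum}
The manifold $Y$ is universally tight.
\end{lemma}

\begin{proof}
The rotations $\partial_\phi$ of the two solid tori extend over the neck of the sum. They define a free circle action on $Q$, over a pair of pants, which preserves the contact structure and is transverse to it. Such a contact structure is universally tight \cite{Giroux1}. The tori $\bdry V_i$ are pre-Lagrangian and incompressible on both sides, so Theorem~\ref{thm:colin} applies.
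\end{proof}

\subsection{Developments}
Now form $K=K_1\#K_2$ in $M=M_1\#M_2$, using small balls centered on $K_1$ and $K_2$. Then $M=X_1\cup R\cup X_2$, where $R=V_1\#V_2$ contains $K$.

Let $V_i'\to V_i$ be the connected $c$--fold cover. The preimage of $K_i$ consists of $c$ one-strand braids $K_i^0,\dots,K_i^{c-1}$, each carrying one lift of the summing ball. Summing $K_1^j$ to $K_2^j$ for every $j$ produces a $c$--fold cover $R'\to R$. In it, the preimage of $K$ is a link $K^0\cup\dots\cup K^{c-1}$, and each component maps homeomorphically to $K$. Define
\[\widehat R=\mbox{the universal cover of }R'-K^0.\]

Let $Q'$ be formed from $V_1'$ and $V_2'$ as $Q$ was from $V_1$ and $V_2$, by summing once along the cores and deleting the resulting knot. Each $K_i^0$ is transversely isotopic to the core of $V_i'$. Hence $R'-K^0$ is contactomorphic, by a map equal to the identity near the boundary, to the result of $c-1$ connected sums of $Q'$ with itself. In particular the boundary tori of $R'-K^0$ are $\pi_1$--injective. So each boundary component of $\widehat R$ is a plane, universally covering $\bdry V_1$ or $\bdry V_2$. The same holds for the universal covers $\widetilde X_i$, because $T_i$ is sturdy.

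\begin{defn}
A \emph{development} is a contact manifold $\widehat M$ without boundary, obtained by gluing copies of $\widetilde X_1$, $\widetilde X_2$, and $\widehat R$ in the pattern of a tree. Each gluing identifies a boundary plane of a copy of $\widehat R$ with a boundary plane of a copy of some $\widetilde X_i$, by a map covering the identity of $\bdry V_i$.
\end{defn}

A development comes with a local contactomorphism $\widehat M\to M$, which is a covering map over $M-K$.

\begin{lemma}\label{lem:tight}
Every development is tight.
\end{lemma}

\begin{proof}
Cut $\widehat M$ along all lifts of the $c-1$ summing spheres disjoint from $K^0$, and cap off with standard balls. By Theorem~\ref{thm:colin} it is enough to show that each resulting component $W$ is tight. Such a $W$ is a tree of copies of $\widetilde X_1$, $\widetilde X_2$, and the universal cover of $Q'$. Let $Q'_\delta\subset Q'$ be the complement of a $\delta$--neighborhood of the deleted knot, and let $W_\delta\subset W$ be the corresponding subset. Any compact subset of $W$ lies in some $W_\delta$.

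Let $Q''\to Q$ be the $c$--fold cover formed from $V_1'$ and $V_2'$ by $c$ sums along the cores. Connected sums do not depend on the choice of balls. So $Q''$ can be obtained from $Q'$ by making $c-1$ further sums, with arbitrarily small balls centered on the deleted cores. Thus $Q'_\delta$ has a contact embedding in $Q''$ which is the identity near $\bdry V_1'\cup\bdry V_2'$. This embedding is $\pi_1$--injective, since its image is the circle bundle over an essential pair of pants.

It follows that the universal cover of $Q'_\delta$ embeds in that of $Q$. The embedding takes the planes over $\bdry V_1$ and $\bdry V_2$ to distinct boundary planes, and commutes with their projections to these tori. Now the universal cover $\widetilde Y$ is a tree of copies of $\widetilde X_1$, $\widetilde X_2$, and the universal cover of $Q$. A map of one boundary plane into $\widetilde Y$ that covers the identity of $\bdry V_i$ extends uniquely over the adjacent piece. Proceeding one piece at a time, we embed $W_\delta$ in $\widetilde Y$, which is tight by Lemma~\ref{lem:sum}.
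\end{proof}

\subsection{Random developments}
Fix $x\in M-K$. We grow a development with a base point $\hat x$ over $x$. If $x\in X_i$, start with a pointed copy of $\widetilde X_i$, which is unique up to isomorphism. If $x\in R$, start with a pointed copy of $\widehat R$. Up to deck transformations of $\widehat R\to R'-K^0$ there are $c$ such copies, one for each preimage of $x$ in $R'$.

Then repeatedly attach a new piece along each free boundary plane. There is one way to attach a copy of $\widetilde X_i$. There are $c$ ways to attach a copy of $\widehat R$, corresponding to the $c$ lifts to $R'$ of the projection from the plane to $\bdry V_i$. Make all of these choices, including the first, uniformly and independently. Let $\mathbb P_x$ be the resulting probability distribution on pointed developments. We regard the map from each copy of $\widehat R$ to $R'$ as part of the data.

\begin{lemma}\label{lem:stationary}
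Let $\gamma$ be a path in $M-K$ from $x$ to $y$. Moving the base point along the lift of $\gamma$ carries $\mathbb P_x$ to $\mathbb P_y$.
\end{lemma}

\begin{proof}
First suppose $x\in\bdry V_i$, so that we have given two definitions of $\mathbb P_x$. They agree. Both describe a copy of $\widetilde X_i$ and a uniformly chosen pointed copy of $\widehat R$, glued along the plane through the base point, with all further choices uniform and independent.

By subdividing $\gamma$, we may therefore assume that it lies in one of $X_1$, $X_2$, and $R$. Its lift then stays in the initial piece, and the choices along the boundary planes of that piece are unaffected. If $\gamma\subset X_i$, there is nothing more to check. If $\gamma\subset R$, lifting $\gamma$ gives a bijection between the preimages of $x$ and of $y$ in $R'$, so the initial choice remains uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
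Suppose an overtwisted disk $D\subset M$ meets $K$ transversely in $k<c$ points. Choose small disjoint disks $D_1,\dots,D_k\subset D\cap R$ about these points. Choose a point $x\in D$ outside them, and arcs $\gamma_j\subset D$ from $x$ to points $y_j\in\bdry D_j$ that are otherwise disjoint from the disks and from each other.

The disk $D_j$ has $c$ lifts to $R'$, and exactly one of them meets $K^0$. Call a pointed development over $x$ \emph{bad for $j$} if the lift of $\gamma_j$ ends at a point whose image in $R'$ lies on that lift. By Lemma~\ref{lem:stationary}, the image of this endpoint is uniformly distributed among the $c$ preimages of $y_j$. So a development is bad for $j$ with probability exactly $1/c$. Since $k/c<1$, some development $\widehat M$ is not bad for any $j$.

In this development, the lift of each $\gamma_j$ extends to a lift of $D_j$. The complement in $D$ of the interiors of the $D_j$ deformation retracts to $\{x\}\cup\bigcup_j(\gamma_j\cup\bdry D_j)$, and $\widehat M\to M$ is a covering over $M-K$. Hence the lift extends over all of $D$. The lifted disk is embedded because $D$ is, so it is an overtwisted disk in $\widehat M$. This contradicts Lemma~\ref{lem:tight}.

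For $K_1$ alone, let $K_2$ be a $c$--strand cable of the trefoil binding in the standard $S^3$. An overtwisted disk in $M_1$ persists in the connected sum, with the same intersections, if we sum away from it.
\end{proof}

Baker and Onaran asked whether cabling multiplies depth by the number of strands \cite[Question 6.2]{BO}. For sturdy transverse knots of depth one it does.

\begin{cor}\label{cor:satellite}
If $T$ is sturdy and $d(T)=1$, then every $c$--strand braided satellite of $T$ has depth $c$.
\end{cor}

\begin{proof}
Some overtwisted disk meets a thin neighborhood of $T$ in a single flat disk. After shrinking radially, the satellite meets it $c$ times. Theorem~\ref{thm:depth} gives the reverse inequality.
\end{proof}

\section{Tension and Order of Cables}\label{sec:cables}

\subsection{A non-vanishing criterion}
Let $\EH(L)$ be the contact class, in sutured Floer homology, of the complement of a standard neighborhood of $L$ \cite{HKM}. It does not depend on the orientation of $L$, and it vanishes if $L$ is loose. It is non-zero if this complement embeds in a closed contact manifold with non-zero Ozsv\'ath--Szab\'o contact invariant.

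Fix a non-trivial knot type in $S^3$ with exterior $X$. Let $\calS_n=SFH(-X,-\Gamma_n)$, where $\Gamma_n$ consists of two sutures of slope $n$. Attaching basic slices defines maps $\sigma_\pm\colon\calS_n\to\calS_{n-1}$ with $\sigma_\pm\EH(L)=\EH(L_{\pm1})$. Etnyre--Vela-Vick--Zarev \cite{EVZ} prove the following.
\begin{itemize}
\item The direct limit of the $\calS_n$ under $\sigma_-$ is $H^-$ as a graded module, with $\sigma_+$ inducing $U$. The image of $\EH(L)$ in the limit is $\frL(L)$. This identification holds for null-homologous knots in any closed manifold.
\item The Stipsicz--V\'ertesi maps $\psi_n\colon\calS_n\to\widehat H$, which attach a basic slice ending in meridional sutures, induce the natural map $\psi\colon H^-\to\widehat H$.
\item Honda's bypass triangle is exact. In our setting it reads
\begin{equation}\label{eq:bypass}
\cdots\longrightarrow\widehat H\xrightarrow{\ \iota_n\ }\calS_n\xrightarrow{\ \sigma_+\ }\calS_{n-1}\xrightarrow{\ \psi_{n-1}\ }\widehat H\longrightarrow\cdots.
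\end{equation}
\end{itemize}
The map $\iota_n$ attaches the basic slice from the meridional slope to slope $n$ whose union with the slice of $\sigma_+$ is overtwisted. Its union with the slice of $\sigma_-$ is the slice of $\iota_{n-1}$, so $\sigma_-\iota_n=\iota_{n-1}$. All of these maps are homogeneous with respect to relative $\mathrm{Spin}^c$ structures. We grade $\calS_n$ so that its map to $H^-$ preserves degree, and then $\EH(L)$ has degree $A(L)$.

\begin{lemma}\label{lem:criterion}
Let $L$ be a non-trivial Legendrian knot in a contact structure on $S^3$, and put $A=A(L)$. Suppose $\EH(L)\ne0$ and $\EH(L_{+1})=0$. Then:
\begin{enumerate}
\item $\widehat H_{A-1}\ne0$.
\item If $\widehat H_{A-1}\cong\F$ and $U$ has non-zero kernel on $H^-_A$, then $\frL(L)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangles \eqref{eq:bypass} commute with $\sigma_-$, so their direct limit is exact. Thus the $\iota_n$ induce a homogeneous map $\iota\colon\widehat H\to H^-$, which identifies $\operatorname{coker}\psi$ with $\ker U$. The connecting map of \eqref{eq:les} is another such identification, and it has degree $1$. Since $\ker U$ is non-zero and finite dimensional, $\iota$ has degree $1$ as well. So does each $\iota_n$.

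Let $n=\tb(L)$. By exactness, $\EH(L)=\iota_n(v)$ for some non-zero $v\in\widehat H_{A-1}$, which proves (1). In the limit, $\frL(L)=\iota(v)$. Under the hypotheses of (2), $v$ spans $\widehat H_{A-1}$, and $\iota$ maps this space onto a non-zero one. Hence $\frL(L)\neq0$.
\end{proof}

\subsection{Cables in a Lutz tube}
Let $J$ be the Legendrian right-handed trefoil with $\tb(J)=1$ in the standard $S^3$. Identify its standard neighborhood with the solid torus bounded by a convex perturbation of $\bdry V_{3\pi/4}$. The map $(z,\theta,\phi)\mapsto(-z,\theta+\pi,-\phi)$ preserves the contact form and all slopes. So we may replace this neighborhood by the solid torus $N$ bounded by the corresponding convex perturbation of $\bdry V_{7\pi/4}$. This is a half Lutz twist, and it produces an overtwisted contact structure $\zeta$ on $S^3$. Let $T_0$ be the core of $N$, a transverse right-handed trefoil.

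The knot $T_+(J)$ is a binding, and the complement of $T_0$ is obtained from its exterior by attaching a rotationally symmetric thickened torus. By Theorem~\ref{thm:colin}, $T_0$ is sturdy. It meets a flat disk of $V_\pi\subset N$ once, so $d(T_0)=1$.

The self-linking number is minus the Euler number of the contact structure on a Seifert surface, relative to the section $\partial_r$. This section extends without zeros over the added thickened torus, while the direction of the core is reversed. Hence $\self(T_0)=-\self(T_+(J))=-1$.

\begin{prop}\label{prop:tube}
For $1\le b\le c$, the knot $T_0$ has a $c$--strand braided satellite $K_1$, of genus $G$ say, with the following properties.
\begin{enumerate}
\item $d(K_1)=c$ and $t(K_1)\le b$.
\item $U^{b-1}\frL(K_1)$ is non-zero and has degree $G-b-c+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m=\gcd(b,c)$, and set
\[(p,q)=\begin{cases}(c/m,\ (b+c)/m)&\mbox{if }b<c,\\ (1,3)&\mbox{if }b=c,\end{cases}\qquad n=pq.\]
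In both cases $mp=c$ and $q>p$. Let $P$ be a leaf of slope $q/p$ in $V_\pi\subset N$. It is an approximation of $C_{p,q}(T_0)$ with $\tb(P)=n$.

If $m=1$, put $K_1=C_{p,q}(T_0)$ and $L^\circ=L=P$. If $m>1$, put
\[K_1=C_{m,mn-1}(C_{p,q}(T_0)).\]
In this case let $L^\circ$ be a leaf of slope $n-1/m$ in a standard neighborhood of $P$, and let $L=(P_{-1})^{m,mn-1}$. By Lemma~\ref{lem:standard}(2), $L$ is an $(m-1)$--fold stabilization of $L^\circ$. The stabilizations are negative, since both knots are approximations of $K_1$. So in all cases $L=L^\circ_{-(m-1)}$. Corollary~\ref{cor:satellite} gives $d(K_1)=c$.

\smallskip
\emph{Step 1: $L_{+b}$ is loose.}
We first show that $b/m$ stabilizations of one sign loosen $P$. If $b=c$, then $P$ meets a flat disk of $V_\pi$ once, and \eqref{eq:BO} applies.

If $b<c$, make $P$ a Legendrian divide of a convex perturbation of its torus. Between this torus and $\bdry N$, the slopes run from $q/p>1$ through $\infty$ to $1$. This is less than a half turn, so the region is universally tight and minimally twisting. By Lemma~\ref{lem:standard}(2), a ruling curve on $\bdry N$ is obtained from $P$ by $q-p=b/m$ stabilizations of one sign. This ruling curve misses $V_\pi$, so it is loose.

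In either case the sign is positive, because $T_+(P)$ is non-loose by Theorem~\ref{thm:depth}. This proves the claim when $m=1$. When $m>1$, Lemma~\ref{lem:standard}(1) shows that $L_{+b}$ is a cable of the loose knot $P_{+b/m,-1}$, so it is loose too. Part (1) of the proposition follows.

\smallskip
\emph{Step 2: $\EH(L^\circ)\ne0$.}
By Lemma~\ref{lem:standard}(3), Legendrian surgery on $P$ turns $N$ into a rotationally symmetric solid torus with meridian of slope $s=(pq-1)/p^2$. If $b=c$ then $s=2$. If $b<c$ then $p\ge2$, so $s=1+(p(q-p)-1)/p^2>1$. The slopes in the new solid torus run from $s$ through $q/p$ and $\infty$ to $1$, and do not return to $s$. So it is tight, and the surgered manifold is a contact $(s-1)$--surgery on $J$.

Lisca--Stipsicz \cite[proof of Theorem 1.1]{LS} show that every contact surgery on $J$ with positive coefficient has non-zero contact invariant. Hence so does Legendrian surgery on $P$. This settles the case $m=1$.

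Suppose $m>1$. Legendrian surgery on $L^\circ$ likewise replaces the standard neighborhood of $P$ by a tight solid torus, with meridian of slope $n-1/m-1/m^2$. It is therefore a contact surgery on $P$ with coefficient in $(-1,0)$. Any such surgery consists of Legendrian surgery on $P$ followed by further Legendrian surgeries \cite{DGS}. These preserve non-vanishing of the contact invariant \cite{OSz1}. So $\EH(L^\circ)\ne0$.

\smallskip
\emph{Step 3: the knot Floer homology of $K_1$.}
A cable of an L-space knot of genus $G'$ is an L-space knot if its slope is at least $2G'-1$ \cite{Hedden2}. The trefoil has $2G'-1=1<q/p$, and its $(p,q)$--cable has $2G'-1=n-(q-p)\le n-1/m$. So $K_1$ is an L-space knot. These inequalities and \eqref{eq:cable} also give $\tb(L^\circ)\ge2G-1$. By \eqref{eq:cable}, cabling multiplies $2\,\mathrm{genus}-1-\self$ by the number of strands. This quantity equals $2$ for $T_0$, so
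\begin{equation}\label{eq:A}
A(L^\circ)=A(L)=G-c,\qquad A(-L^\circ)=\tb(L^\circ)+1-A(L^\circ)\ge G+c.
\end{equation}

Normalize Alexander polynomials to have constant term $1$, and write $f(x)=\Delta(x)/(1-x)$. The trefoil has $f=1+x^2+\cdots$, and $(p',q')$--cabling replaces $f(x)$ by $f(x^{p'})(1-x^{p'q'})/(1-x^{q'})$. So if $f=1+x^e+\cdots$ and $p'\ge2$, the cable has $e$ replaced by $\min(p'e,q')$.

When $b<c$, the first cabling gives $e=\min(2p,q)=q$. The second, if present, gives $e=\min(mq,mn-1)=mq$. When $b=c$, we get $e=2$ if $m=1$ and $e=\min(2m,3m-1)=2m$ otherwise. In every case $e=b+c$, so
\[\Delta_{K_1}(x)=1-x+x^{b+c}+\cdots.\]

The Alexander polynomial of an L-space knot determines its complex \cite{OSz2}. The complex computing $H^-$ has one generator for each term, say $y_0,y_1,\dots$ in degrees $a_0>a_1>\cdots$. Its differential is $\partial y_{2i}=U^{a_{2i-1}-a_{2i}}y_{2i-1}$ for $i\ge1$. Here $a_0=G$, $a_1=G-1$, and $a_2=G-b-c$. Therefore
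\begin{equation}\label{eq:gap}
\widehat H_A=0\ \mbox{ for }G-b-c<A<G-1,\qquad \widehat H_{G-b-c}\cong\F,
\end{equation}
and $U^{b+c-2}y_1$ is a non-zero element of $\ker U$ in degree $G-b-c+1$.

\smallskip
\emph{Step 4: conclusion.}
Negative stabilizations of $L^\circ$ are positive stabilizations of $-L^\circ$. For $0\le j\le m-2$ we have $A(-L^\circ)-j-1>G$ by \eqref{eq:A}. So Step 2 and $m-1$ applications of Lemma~\ref{lem:criterion}(1) to the reversed knot give $\EH(L)\ne0$.

Next, $A(L_{+k})=G-c-k$. By \eqref{eq:gap}, $b-1$ further applications of Lemma~\ref{lem:criterion}(1) give $\EH(L_{+(b-1)})\ne0$. On the other hand $\EH(L_{+b})=0$ by Step 1. Step 3 verifies the hypotheses of Lemma~\ref{lem:criterion}(2) for $L_{+(b-1)}$. Hence $U^{b-1}\frL(K_1)=\frL(L_{+(b-1)})$ is non-zero, and its degree is $G-b-c+1$.
\end{proof}

\begin{example}
For $c\ge2$, the cable $C_{c,c+1}(T_0)$ in $(S^3,\zeta)$ has tension $1$ and depth $c$. The case $c=2$, with Lemma~\ref{lem:approx}, gives explicit Legendrian knots of depth two, as requested in \cite[Problem 6.4]{BO}.
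\end{example}

\subsection{Cables of bindings}
Let $B$ be the connected binding of an open book, and let $p\ge2$ and $q>0$. Then $C_{p,q}(B)$ is the binding of an open book supporting the same contact structure \cite{BEV}. The new monodromy has fractional Dehn twist coefficient $1/pq>0$, so it is right-veering and its inverse is not \cite{KR}. We also use the following two theorems. In the first, $\calF(K,j)$ denotes the filtration of $\widehat{CF}(S^3)$ induced by $K$, and we ignore the Maslov grading.

\begin{thm}[Hedden {\cite[Theorems 1.1 and 1.2]{Hedden1}}]\label{thm:hedden}
Let $K\subset S^3$ have genus $G$. Fix $p\ge2$ and $i_0$, and let $K'$ be the $(p,pn+1)$--cable of $K$, of genus $G'$. If $n$ is sufficiently large, then for $0\le i\le i_0$,
\[\widehat{HFK}(S^3,K',G'-i)\cong\begin{cases}H_*(\calF(K,k-G))&\mbox{if }i=pk\mbox{ or }i=pk+1,\\0&\mbox{otherwise.}\end{cases}\]
\end{thm}

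\begin{thm}[Baldwin--Vela-Vick \cite{BV}, Baldwin--Ni--Sivek \cite{BNS}]\label{thm:bns}
A fibered knot $K\subset Y$ of genus $G\ge1$ has right-veering monodromy if and only if the differential
\[d_1\colon\widehat{HFK}(-Y,K,1-G)\to\widehat{HFK}(-Y,K,-G)\]
in the spectral sequence converging to $\widehat{HF}(-Y)$ is zero.
\end{thm}

\begin{prop}\label{prop:binding}
Let $(M,\xi')$ be overtwisted and let $c\ge1$. There is a contact structure $\xi_0$ on $S^3$, containing a transverse knot $B_2$ and a Legendrian link $\Lambda$ disjoint from a Seifert surface of $B_2$, with the following properties.
\begin{enumerate}
\item Legendrian surgery on $\Lambda$ yields $(M,\xi')$, and takes $B_2$ to a $c$--strand braided satellite $K_2$ of a sturdy knot.
\item There is an $\F[U]$--module map $HFK^-(-S^3,B_2)\to\F[U]/U^{2c}$ sending $\frL(B_2)$ to $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a framed link in $M$ on which surgery gives $S^3$. As $\xi'$ is overtwisted, the link has a Legendrian realization with any contact framing, so we can make these surgeries contact $(+1)$--surgeries. They produce a contact structure $\xi_0$ on $S^3$, and Legendrian surgery on the dual link $\Lambda$ returns $(M,\xi')$.

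Place $\Lambda$ in a page of an open book supporting $\xi_0$, with page framing equal to contact framing \cite{Giroux2}. After stabilizing, the binding $B_0$ is connected and has positive genus. Its image in $M$ is the binding of an open book supporting $\xi'$. Choose $n_1$ large and then $n_2$ large, and put
\[B_1=C_{2,2n_1+1}(B_0),\qquad B_2=C_{c,cn_2+1}(B_1).\]
If $c=1$, then $B_2=B_1$. The image of $B_1$ in $M$ is a connected binding of positive genus, so it is sturdy. A Seifert surface for $B_2$ can be built from pages that miss $\Lambda$ together with a surface near $B_0$. This proves (1).

Let $G_i$ be the genus of $B_i$. Since $B_0$ is fibered, Theorem~\ref{thm:hedden} and the symmetry of knot Floer homology show that $\widehat{HFK}(S^3,B_1)$ has dimension one in each of the degrees $-G_1$ and $1-G_1$. The mirror of $B_1$ does not have right-veering monodromy. By Theorem~\ref{thm:bns}, these two generators cancel, that is,
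\[H_*(\calF(B_1,1-G_1))=0.\]
Now let $H^-$ and $\widehat H$ refer to $B_2$. A second application of Theorem~\ref{thm:hedden} gives
\begin{equation}\label{eq:gap2}
\widehat H_{G_2-i}=0\quad\mbox{for }2\le i\le2c-1,
\end{equation}
a statement that is vacuous when $c=1$.

The knot $B_2$ is a binding, so $\self(B_2)=2G_2-1$. By (L3), $\frL(B_2)$ is the non-zero element of $H^-_{G_2}\cong\widehat H_{G_2}\cong\F$. Under the symmetry exchanging the two base points, the connecting map $\widehat H_{G_2-1}\to H^-_{G_2}$ of \eqref{eq:les} becomes the differential of Theorem~\ref{thm:bns}. It vanishes because $B_2$ has right-veering monodromy. So $U$ is injective on $H^-_{G_2}$. By \eqref{eq:les} and \eqref{eq:gap2}, $U$ is also injective on $H^-_{G_2-k}$ for $1\le k\le2c-2$. Therefore $U^{2c-1}\frL(B_2)\ne0$.

Finally, decompose the graded module $H^-$ into cyclic summands. Being the only non-zero element of top degree, $\frL(B_2)$ generates one of them. This summand surjects onto $\F[U]/U^{2c}$, which proves (2).
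\end{proof}

\begin{remark}
The knot $K_2$ is a binding, and $o(K_2)\ge2c$ by (L2). So every overtwisted contact structure is supported by open books with connected binding of arbitrarily large tension. Compare \cite[Question 6.9]{BO}.
\end{remark}

\section{Realizing Depth and Tension}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Homotopy classes of plane fields on $S^3$ form a group under connected sum. Let $\xi'$ be the sum of $\xi$ with a contact structure on $S^3$ whose class is inverse to that of $\zeta$. Then $\xi'$ is overtwisted, and Eliashberg's classification \cite{Eli} gives
\[(S^3,\zeta)\#(M,\xi')\cong(M,\xi).\]
Take $K_1\subset(S^3,\zeta)$ from Proposition~\ref{prop:tube} and $K_2\subset(M,\xi')$ from Proposition~\ref{prop:binding}. Let $K=K_1\#K_2$, a null-homologous transverse knot in $(M,\xi)$.

Overtwisted disks in $(S^3,\zeta)$ persist in the sum, so $d(K)\le c$ and $t(K)\le b$ by Proposition~\ref{prop:tube}(1). Both summands are $c$--strand braided satellites of sturdy knots. Hence $d(K)=c$ by Theorem~\ref{thm:depth}.

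To bound the order, consider $K^\circ=K_1\#B_2$ in $(S^3,\zeta\#\xi_0)$. Write $H_1=HFK^-(-S^3,K_1)$ and $H_2=HFK^-(-S^3,B_2)$. By the K\"unneth theorem over $\F[U]$, the module $H_1\otimes_{\F[U]}H_2$ injects into $HFK^-(-S^3,K^\circ)$. By (L1) it contains $\frL(K^\circ)=\frL(K_1)\otimes\frL(B_2)$. Proposition~\ref{prop:binding}(2) provides a map
\[H_1\otimes_{\F[U]}H_2\longrightarrow H_1/U^{2c}H_1\]
that sends $U^{b-1}\frL(K^\circ)$ to the class of $U^{b-1}\frL(K_1)$. By Proposition~\ref{prop:tube}(2), the latter element is non-zero, and its degree is $G-b-c+1>G-2c$. Since $U^{2c}H_1$ lies in degrees at most $G-2c$, its class in the quotient is non-zero. Thus $o(K^\circ)\ge b$.

Legendrian surgery on $\Lambda$ takes $K^\circ$ to $K$, so $o(K)\ge b$ by (L2). Together with $o(K)\le t(K)\le b$, this gives $o(K)=t(K)=b$.

Let $L$ be a sufficiently stabilized approximation of $K$. By Lemma~\ref{lem:approx}, $t(L)=b$ and $d(L)=c$. Finally \eqref{eq:BO} gives $b=o(L)\le\bar o(L)\le t(L)=b$.
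\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orderzero}]
Take the knot $L$ just constructed, and sum with $(T^3,\eta)$ at a point outside a thin neighborhood of the companion of $K_2$. The structure $\eta$ is universally tight, so by Theorem~\ref{thm:colin} this companion remains sturdy. Theorem~\ref{thm:depth} therefore still gives $d(L)\ge c$, and the reverse inequality persists. Theorem~\ref{thm:colin} also shows that a stabilization of $L$ is loose after the sum exactly when it was loose before. So $t(L)=b$.

The complement of $L$ now contains a layer of Giroux torsion, which forces $\EH(L)=0$ \cite{GHV}. Since $\frL(L)$ and $\frL(-L)$ are images of $\EH(L)$ \cite{EVZ}, both vanish. Hence $\bar o(L)=0$.
\end{proof}

\section{Problems and Questions}\label{sec:prob}

\begin{problem}\label{prob:triples}
Decide whether every overtwisted manifold contains a Legendrian knot with $(\bar o,t,d)=(a,b,c)$ whenever $0\le a\le b\le c$ and $b\ge1$.
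\end{problem}

Theorem~\ref{thm:main} settles the case $a=b$, and Theorem~\ref{thm:orderzero} settles $a=0$ in the presence of a suitable $T^3$ summand. Our lower bounds on tension all come from the order. The remaining cases call for a different way to show that a stabilized knot is non-loose.

\begin{question}
Is $d(C_{p,q}(T))=p\cdot d(T)$ for every non-loose transverse knot $T$?
\end{question}

Corollary~\ref{cor:satellite} answers this for sturdy knots of depth one. Its proof unwraps the meridian of the companion, so it gives no information when the complement is virtually overtwisted.

\begin{question}
Is $d-t$ bounded among the Legendrian representatives of a fixed knot type in a fixed overtwisted contact structure?
\end{question}

This is the one part of \cite[Problem 6.6]{BO} that Theorem~\ref{thm:main} leaves open, since our knot types vary with $b$ and $c$.

\end{document}
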